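# Direct products in triangulated categories and the opposite of a well generated category

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the opposite of a well generated triangulated category has no nonzero $\alpha$-compact object, for any regular cardinal $\alpha$. Hence a nonzero triangulated category and its opposite are never both well generated. Neeman had shown this when one of the two is compactly generated. Our proof needs no enhancement. It also shows that a cohomological functor from a well generated category to a locally presentable abelian category must vanish if it turns direct products into direct sums.

---

Huisgen-Zimmermann and Saorín [6] showed that certain direct products of modules are not direct sums of finitely generated modules. Our goal is to prove that the products of a well generated triangulated category cannot imitate direct sums, even after a functor has been applied. Earlier results in this direction assume compact generation or deal with particular derived categories. We remove these assumptions.

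The interest of the matter comes from the role of well generated categories, introduced by Neeman [11] and recast by Krause [7], as the standard setting for Brown representability and Bousfield localization. They include the derived categories of all Grothendieck categories [12] and the homotopy categories of all combinatorial stable model categories [15]. The axioms of a triangulated category are self-dual, but the definition of good generation is not. One therefore wants to know whether any of the theory can be applied to a category and its opposite at once.

**Problem:** Is there a nonzero triangulated category $\mathcal T$ such that $\mathcal T$ and $\mathcal T^{op}$ are both well generated? More generally, can the opposite of a well generated category contain a nonzero $\alpha$-compact object?

The first question goes back to Boardman's theorem that stable homotopy theory is not self-dual [2]. Neeman answered it negatively for compactly generated $\mathcal T$ in [11, Appendix E.1], which leaves the general case undecided. Regarding the second question, Oppermann, Psaroudakis and Steen [14] showed that the derived category of a Grothendieck category with exact products has no nonzero cocompact object; this is the case $\alpha=\aleph_0$. For ordinary categories, Gabriel and Ulmer proved that a locally presentable category with locally presentable opposite is equivalent to a complete lattice ([5]; see [1, Theorem 1.64]). Their argument can be imitated for the first question when $\mathcal T$ has a suitable model. However, it uses generators on both sides, and it forms long directed colimits. Triangulated categories lack such colimits and need not have models [10]. To our knowledge, both questions have remained open in general.

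We answer both in the negative. Our argument bears some resemblance to that of [6], where a diagonal procedure with ever longer sweeps produces a countable chain of subfunctors commuting with products, and Chase's Lemma [3] then confines a product to a small part of a direct sum. Here the chain is given by the powers of the ideal of ghost maps, and smallness of objects takes the place of Chase's Lemma. A diagonal procedure makes up for the failure of cones to be functorial. We also use the familiar ghost lemma (see [4]) and an ordering of variables borrowed from iterated ultrapowers [9].

To state the theorem, we recall some notions from [11, Chapters 3, 4 and 8]. Let $\mathcal U$ be a triangulated category with direct sums, and $\alpha$ an infinite regular cardinal. The class $\mathcal U^\alpha$ of *$\alpha$-compact* objects is the largest class whose members $X$ have the following properties. In (P1) and (P2), the index set has cardinality less than $\alpha$.

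**(S)** Each morphism from $X$ to a direct sum factors through a subsum with fewer than $\alpha$ terms.

**(P1)** Each morphism $X\to\bigoplus V_i$ factors through a sum $\bigoplus x_i:\bigoplus X_i\to\bigoplus V_i$ with all $X_i\in\mathcal U^\alpha$.

**(P2)** If a composite $X\to\bigoplus X_i\to\bigoplus V_i$ of this kind is zero, then each $x_i$ factors as $X_i\to L_i\to V_i$ with $L_i\in\mathcal U^\alpha$, in such a way that $X\to\bigoplus X_i\to\bigoplus L_i$ is zero.

The class $\mathcal U^\alpha$ is a triangulated subcategory and increases with $\alpha$. It *generates* $\mathcal U$ if every nonzero object receives a nonzero morphism from one of its members. The category $\mathcal U$ is *well generated* if some $\mathcal U^\alpha$ is essentially small and generates it; in that case $\mathcal U$ has direct products. A contravariant functor $F$ *turns products into sums* if the images of the projections always exhibit $F(\prod V_i)$ as the direct sum of the $FV_i$.

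**Theorem.** *Let $\mathcal T$ be a well generated triangulated category. Then $\mathcal T^{op}$ has no nonzero $\alpha$-compact object, for any regular cardinal $\alpha$. In particular, $\mathcal T^{op}$ is well generated only if $\mathcal T=0$.*

*More generally, let $F$ be a contravariant functor on $\mathcal T$ which turns products into sums.*

- *If $F$ is cohomological, with values in a locally presentable abelian category, then $F=0$.*
- *If $F:\mathcal T^{op}\to\mathcal U$ is an exact functor to a triangulated category with direct sums, then $\operatorname{Hom}(X,FY)=0$ for every $Y\in\mathcal T$ and every $X\in\mathcal U^\alpha$, whatever $\alpha$ may be. Thus $F=0$ if $\mathcal U$ is well generated.*

Some restriction on the target is necessary, since each functor $\operatorname{Hom}(S,-)$, viewed as a contravariant functor to $\mathrm{Ab}^{op}$, turns products into sums. Nor can "well generated" be relaxed to "perfectly generated", because the opposite of a compactly generated category is perfectly generated [8].

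*Proof.* The opening assertions follow from the second bullet, applied to the identity functor of $\mathcal T^{op}$. We reduce both bullets to the construction of a tower over $Y$ which is negligible in $\mathcal T$ but cannot be destroyed by $F$.

Choose an uncountable regular cardinal $\alpha$ so large that $\mathcal T^\alpha$ generates $\mathcal T$. For the first bullet, we also require the target category to be locally $\alpha$-presentable. For the second, we require the given object $X$ to lie in $\mathcal U^\alpha$. Call a morphism $f$ of $\mathcal T$ a *ghost* if $\operatorname{Hom}(S,f)=0$ for all $S\in\mathcal T^\alpha$.

Let $\mathcal A$ be a locally $\alpha$-presentable abelian category, for instance $\mathrm{Ab}$. We use three standard facts [1, Chapter 1]: $\mathcal A$ is complete; its $\alpha$-directed colimits are exact; and the functor sending $M$ to the restriction of $\operatorname{Hom}(-,M)$ to the $\alpha$-presentable objects is fully faithful.

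For $V\in\mathcal T$ and $\gamma\le\alpha$, write $V^\gamma$ for the product of copies of $V$ indexed by the ordinals below $\gamma$. Call a contravariant cohomological functor $G:\mathcal T\to\mathcal A$ *bounded* if, for every $V$, the projections $p_\gamma:V^\alpha\to V^\gamma$ induce an isomorphism
$$\varinjlim_{\gamma<\alpha}G(V^\gamma)\cong G(V^\alpha).$$

Next, let $\Omega$ be the set of all sequences $(\gamma_0,\gamma_1,\dots)$ of ordinals below $\alpha$. For a function $\sigma$ from the set of finite sequences in $\alpha$ to $\alpha$, put
$$\Omega_\sigma=\{(\gamma_i)\in\Omega\mid \gamma_i\ge\sigma(\gamma_0,\dots,\gamma_{i-1})\text{ for all } i\ge 0\}.$$
Each $\Omega_\sigma$ is nonempty. Since $\alpha$ is regular, the functions $\sigma$ form an $\alpha$-directed set under the pointwise order. For $M\in\mathcal A$, set
$$M^*=\varinjlim_\sigma M^{\Omega_\sigma},$$
the colimit being taken along the projections. The diagonal $M\to M^*$ is an $\alpha$-directed colimit of split monomorphisms, so it is a monomorphism. For an abelian group $A$, the group $A^*$ consists of the functions $\Omega\to A$ modulo those which vanish on some $\Omega_\sigma$.

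Fix $Y\in\mathcal T$. The lemma below provides a tower of ghosts $f_n:Y_{n+1}\to Y_n$ with $Y_0=Y$. For each bounded $G$, it also provides morphisms $r_n:G(Y_n)\to G(Y)^*$, natural in $G$, such that
$$r_0\text{ is the diagonal},\qquad r_{n+1}\circ G(f_n)=r_n\quad\text{for all } n. \tag{$\dagger$}$$

Let $u$ be the endomorphism of $\prod Y_n$ with $\mathrm{pr}_n u=\mathrm{pr}_n-f_n\,\mathrm{pr}_{n+1}$. As the $f_n$ are ghosts, $\operatorname{Hom}(S,u)$ is the identity for every $S\in\mathcal T^\alpha$. Hence the cone of $u$ vanishes, and $u$ is an automorphism. Therefore $Fu$ is an automorphism of $\bigoplus FY_n$. In terms of the canonical injections $\iota_n$, it is given by
$$Fu\circ\iota_n=\iota_n-\iota_{n+1}\circ Ff_n. \tag{$\ddagger$}$$

*Case 1: $F$ is cohomological.*

A direct sum indexed by $\alpha$ is the colimit of its initial subsums, so $F$ is bounded. Let $r:\bigoplus FY_n\to(FY)^*$ have components $r_n$. By $(\dagger)$ and $(\ddagger)$ we have $r\circ Fu=0$, whence $r=0$. Thus the monomorphism $r_0$ is zero, and $FY=0$.

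*Case 2: $F$ is an exact functor to $\mathcal U$.*

Let $s:X\to FY$ be a morphism. We must show that $s=0$. Since $Fu$ is invertible, there is a morphism $t:X\to\bigoplus FY_n$ with $Fu\circ t=\iota_0s$. By (P1), we may write $t=(\bigoplus x_n)\,t'$, where $t':X\to\bigoplus_{n\ge0}X_n$, $x_n:X_n\to FY_n$ and $X_n\in\mathcal U^\alpha$.

Put $X_{-1}=X$ and $W_n=X_n\oplus X_{n-1}$ for $n\ge0$, with injections $a_n:X_n\to W_n$ and $b_n:X_{n-1}\to W_n$. Define $w_n:W_n\to FY_n$ by
$$w_na_n=x_n,\qquad w_0b_0=s,\qquad w_{n+1}b_{n+1}=Ff_n\circ x_n.$$
Let $a,b:\bigoplus_{n\ge0}X_n\to\bigoplus_{n\ge0}W_n$ act on $X_n$ by $a_n$ and $b_{n+1}$, respectively, and set
$$v=(a-b)\,t'-b_0:\ X\longrightarrow\bigoplus W_n.$$
By $(\ddagger)$, we have $(\bigoplus w_n)\,v=Fu\circ t-\iota_0s=0$. So (P2) gives factorizations $w_n=l_nc_n$ through objects $L_n\in\mathcal U^\alpha$ such that $(\bigoplus c_n)\,v=0$.

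For each $L\in\mathcal U^\alpha$, the cohomological functor $\operatorname{Hom}(L,F-)$ is bounded by (S). Morphisms between such objects $L$ induce natural transformations between these functors. Represent $r_n(l_n)\in\operatorname{Hom}(L_n,FY)^*$ by a function $g_n:\Omega\to\operatorname{Hom}(L_n,FY)$. By $(\dagger)$ and naturality, each of the equations
$$g_0\,c_0b_0=s,\qquad g_n\,c_na_n=g_{n+1}\,c_{n+1}b_{n+1}\quad(n\ge0)$$
holds pointwise on some $\Omega_\sigma$. Indeed, both sides of the equation with index $n$ represent $r_n(x_n)$.

There are only countably many equations and $\alpha$ is uncountable, so all of them hold at a single point $z\in\Omega$. Let $g:\bigoplus L_n\to FY$ have components $g_n(z)$. Then $g\,(\bigoplus c_n)(a-b)=0$, and consequently
$$0=g\,\Big(\bigoplus c_n\Big)\,v=-g_0(z)\,c_0b_0=-s.$$

It remains only to construct the tower. $\square$

Note that it would not suffice to make each $G(f_n)$ a monomorphism. In a locally presentable abelian category, a sequence of monomorphisms between nonzero objects may have colimit zero [13]. This is why the morphisms $r_n$ are needed.

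**Lemma.** *Let $\alpha$ be an uncountable regular cardinal, and $\mathcal T$ a triangulated category with direct sums and direct products. For each $Y\in\mathcal T$ there is a tower of ghosts $f_n:Y_{n+1}\to Y_n$, with $Y_0=Y$, which has the following property. For every bounded cohomological functor $G$ from $\mathcal T$ to a locally $\alpha$-presentable abelian category $\mathcal A$, there are morphisms $r_n:G(Y_n)\to G(Y)^*$ which satisfy $(\dagger)$ and are natural in $G$.*

*Proof.* Ghosts form an ideal which is closed under shifts and direct products. It is closed under direct sums as well. Indeed, by (S) and (P1), a morphism from an object of $\mathcal T^\alpha$ to $\bigoplus V_i$ factors through a sum of morphisms $S_i\to V_i$ with $S_i\in\mathcal T^\alpha$, and each of these is annihilated by any ghost starting in $V_i$.

*Step 1: Comparing a product with the sum of its initial segments.*

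For $V\in\mathcal T$, put
$$P(V)=V^\alpha,\qquad D(V)=V\oplus\bigoplus_{\gamma<\alpha}V^\gamma.$$
By the preceding remark, the functors $P$ and $D$ take ghosts to ghosts. Let $\Delta_\gamma:V\to V^\gamma$ be the diagonal. Let $e_\gamma:V^\gamma\to V^\alpha$ be the section of $p_\gamma$ whose coordinates from $\gamma$ on are zero. The morphism $q_V:D(V)\to P(V)$ with components $\Delta_\alpha$ and $-e_\gamma$ $(\gamma<\alpha)$ is natural in $V$. Choose a triangle
$$\Sigma^{-1}P(V)\xrightarrow{\ \partial_V\ }\Phi V\xrightarrow{\ k_V\ }D(V)\xrightarrow{\ q_V\ }P(V),$$
and let $\eta_V:\Phi V\to V$ be $k_V$ followed by the projection onto the first summand.

We claim that $\eta_V$ is a ghost. Let $x:S\to\Phi V$ with $S\in\mathcal T^\alpha$, and write $k_Vx=(\eta_Vx,\,y)$. By (S) and the regularity of $\alpha$, the morphism $y$ factors through $\bigoplus_{\gamma\le\beta}V^\gamma$ for some $\beta<\alpha$. The $\beta$-th coordinate of $e_\gamma$ is zero for $\gamma\le\beta$. So the $\beta$-th coordinate of the equation $q_Vk_Vx=0$ reads $\eta_Vx=0$.

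Given $f:V'\to V$, call $g:\Phi V'\to\Phi V$ a *lift* of $f$ if
$$k_V\,g=D(f)\,k_{V'}\qquad\text{and}\qquad g\,\partial_{V'}=\partial_V\,\Sigma^{-1}P(f).$$
Lifts exist by the axioms of a triangulated category, and a composite of lifts is a lift of the composite.

If $g$ and $g'$ are lifts of ghosts $f:V'\to V$ and $f':V''\to V'$, then $gg'$ is a ghost. To see this, let $x:S\to\Phi V''$ with $S\in\mathcal T^\alpha$. Then $k_{V'}g'x=D(f')k_{V''}x=0$, so $g'x=\partial_{V'}x'$ for some $x'$. Hence $gg'x=\partial_V\,\Sigma^{-1}P(f)\,x'=0$.

*Step 2: The diagonal procedure.*

By Step 1, a composite of $2j$ ghosts has a lift which is a composite of $j$ ghosts. Define an *$m$-fold lift* of $f$ to be a lift of an $(m-1)$-fold lift, the only $0$-fold lift being $f$ itself. By induction, a composite of $2^m$ ghosts has an $m$-fold lift which is a ghost.

The morphism
$$\eta^N=\eta_Y\circ\eta_{\Phi Y}\circ\dots\circ\eta_{\Phi^{N-1}Y}:\ \Phi^NY\longrightarrow Y$$
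is a composite of $N$ ghosts. At each stage we take $N$ large enough to absorb the losses caused by all earlier applications of $\Phi$. Thus we set
$$m_0=0,\qquad N_n=2^{m_n},\qquad m_{n+1}=m_n+N_n,\qquad Y_n=\Phi^{m_n}Y,$$
and we choose
$$f_n:\ Y_{n+1}=\Phi^{m_n}(\Phi^{N_n}Y)\longrightarrow\Phi^{m_n}Y=Y_n$$
to be an $m_n$-fold lift of $\eta^{N_n}$ which is a ghost. This defines the tower, independently of $G$.

*Step 3: The effect of a bounded functor on $\Phi$.*

Let $G:\mathcal T\to\mathcal A$ be bounded. The restriction of $p_\gamma q_V$ to the summand $V^\gamma$ is minus the identity, so $G(q_V)G(p_\gamma)$ is a split monomorphism. By boundedness, $G(q_V)$ is the $\alpha$-directed colimit of these monomorphisms, and hence is a monomorphism. The same holds for $G(\Sigma^{-1}q_V)$, because $\Sigma^{-1}q_V$ is isomorphic to $q_{\Sigma^{-1}V}$. We obtain an exact sequence
$$0\longrightarrow GP(V)\xrightarrow{\ G(q_V)\ }GD(V)\xrightarrow{\ G(k_V)\ }G(\Phi V)\longrightarrow0.$$

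For $M\in\mathcal A$, put $\Psi M=\varinjlim_{\beta<\alpha}M^{[\beta,\alpha)}$, and let $\delta_M:M\to\Psi M$ be the diagonal. For $\gamma<\alpha$, let $d_\gamma:V\to D(V)$ have component $1_V$ in the first summand, component $\Delta_\gamma$ in the summand $V^\gamma$, and no other nonzero component. The morphisms $G(d_\gamma)$ are the coordinates of a morphism $GD(V)\to G(V)^\alpha$, and so they define
$$\lambda_V:GD(V)\longrightarrow\Psi G(V).$$
Since $d_\gamma$ is natural in $V$, so is $\lambda_V$.

For $\gamma\ge\beta$ we have $p_\beta q_Vd_\gamma=\Delta_\beta-\Delta_\beta=0$. Hence $\lambda_VG(q_V)G(p_\beta)=0$ for every $\beta<\alpha$, and boundedness gives $\lambda_VG(q_V)=0$. So there is a unique morphism
$$\rho_V:G(\Phi V)\longrightarrow\Psi G(V)\qquad\text{with}\qquad\rho_V\,G(k_V)=\lambda_V.$$
It satisfies
$$\rho_V\,G(\eta_V)=\delta_{G(V)},\qquad \rho_{V'}\,G(g)=\Psi(Gf)\,\rho_V \tag{1}$$
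for *every* lift $g$ of a morphism $f:V'\to V$. The first identity holds because the first component of each $d_\gamma$ is $1_V$. The second may be checked after composing with the epimorphism $G(k_V)$, and then it is the naturality of $\lambda$.

Define $\rho^m_V:G(\Phi^mV)\to\Psi^mG(V)$ by $\rho_V^0=1$ and $\rho_V^{m+1}=\Psi(\rho_V^m)\,\rho_{\Phi^mV}$. Let $\delta^N:M\to\Psi^NM$ be the composite of the $N$ successive diagonals. Induction, using (1) and the naturality of $\delta$, yields
$$\rho_Y^{m+N}=\Psi^m(\rho_Y^N)\,\rho^m_{\Phi^NY},\qquad \rho^N_Y\,G(\eta^N)=\delta^N,\qquad \rho^m_{V'}\,G(g)=\Psi^m(Gf)\,\rho^m_V,$$
the last for every $m$-fold lift $g$ of $f:V'\to V$. Taking $m=m_n$ and $N=N_n$, we find
$$\rho_Y^{m+N}\,G(f_n)=\Psi^m(\rho^N_Y)\,\Psi^m\big(G(\eta^N)\big)\,\rho^m_Y=\Psi^m(\delta^N)\,\rho_Y^m. \tag{2}$$

*Step 4: A common target.*

We construct morphisms $\pi_m:\Psi^mM\to M^*$, natural in $M\in\mathcal A$, such that $\pi_0$ is the diagonal and
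$$\pi_{m+N}\circ\Psi^m(\delta^N)=\pi_m. \tag{3}$$

First let $M$ be an abelian group. The elements of $\Psi^mM$ are represented by $M$-valued functions $h(\gamma_0,\dots,\gamma_{m-1})$, where $\gamma_0$ belongs to the outermost $\Psi$. Such a function represents zero precisely when $h(\gamma_0,-)$ represents zero in $\Psi^{m-1}M$ for all sufficiently large $\gamma_0$. By induction on $m$, there is then a $\sigma$ such that $h(\gamma_0,\dots,\gamma_{m-1})=0$ whenever $\gamma_i\ge\sigma(\gamma_0,\dots,\gamma_{i-1})$ for all $i<m$.

Therefore, regarding $h$ as a function on $\Omega$ which depends only on the first $m$ terms gives a well defined natural homomorphism $\pi_m$. The map $\Psi^m(\delta^N)$ appends $N$ dummy variables *after* $\gamma_0,\dots,\gamma_{m-1}$, so (3) holds.

For general $\mathcal A$, let $K$ be an $\alpha$-presentable object. The functor $\operatorname{Hom}(K,-)$ preserves products and $\alpha$-directed colimits. Hence there are isomorphisms
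$$\operatorname{Hom}(K,\Psi^mM)\cong\Psi^m\operatorname{Hom}(K,M),\qquad \operatorname{Hom}(K,M^*)\cong\operatorname{Hom}(K,M)^*,$$
natural in $K$ and $M$ and compatible with the diagonals. By the full faithfulness recalled earlier, the homomorphisms constructed for abelian groups come from unique morphisms $\pi_m$ in $\mathcal A$. These are natural in $M$ and satisfy (3).

Finally, set
$$r_n=\pi_{m_n}\circ\rho_Y^{m_n}:\ G(Y_n)\longrightarrow G(Y)^*.$$
Then $r_0$ is the diagonal, and (2) and (3) give $r_{n+1}G(f_n)=r_n$. Each $\rho_V$ is determined by the morphisms $G(k_V)$ and $G(d_\gamma)$, so it commutes with natural transformations between bounded functors with values in $\mathcal A$. The same is therefore true of the $r_n$. $\square$
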